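# Canonical Joint Distributions for Bayesian Group Sequential Designs with Arbitrary Nuisance Priors

Claude

*Autonomous unpublished manuscript*

## Abstract

Frequentist group sequential designs are calibrated with one Gaussian law, the canonical joint distribution. Bayesian designs are usually calibrated by simulation, because the available normal approximations require a prior that the data overwhelm or a nuisance posterior that contracts. We show that randomized trials need neither requirement. For location shifts, risk differences and risk ratios, the integrated likelihood of the treatment effect is approximately a factor computed from blinded data times a Gaussian factor. The mean squared error is $O(n^{-1/2+\varepsilon})$, uniformly over all priors on a nuisance parameter of any dimension, and the exponent cannot be improved. Given the blinded data, the Gaussian factors at successive analyses approximately follow the canonical joint distribution. We deduce a Bernstein–von Mises theorem without nuisance consistency, proxies to posterior and posterior predictive probabilities that allow dynamic borrowing, and validity of alpha spending for all nuisance values outside a set of vanishing prior probability. Examples show that this exceptional set cannot be removed and that the information at two sample sizes does not determine the information between them.

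**Keywords:** Bernstein–von Mises theorem; clinical trials; dynamic borrowing; independent increments; high-dimensional nuisance parameters

## 1 Introduction

Group sequential designs (GSDs) let a trial end once its conclusion is clear. Their routine use rests on the *canonical joint distribution*: efficient score statistics at successive analyses behave like a Brownian motion observed at the accumulated information (Jennison and Turnbull, 1997; Scharfstein et al., 1997). Error probabilities then follow by quadrature (Armitage et al., 1969), and thresholds follow from spending functions (Lan and DeMets, 1983). Statistics that lack this structure can be modified to recover it (Van Lancker et al., 2022; Tsiatis and Davidian, 2025).

Bayesian GSDs monitor posterior and posterior predictive probabilities, often under priors that borrow historical data or regularize many covariates. They are commonly calibrated by simulation (Wang and Gelfand, 2002; He et al., 2026). Hagar, Golchi and Klein (2025) reduced this work to simulations at two sample sizes. They motivate simulation by the failure of normal approximations under informative priors. Their theory nevertheless concerns a proxy derived from the parametric Bernstein–von Mises (BvM) theorem, and they leave open how to relax its conditions. The underlying question is what the joint sampling distribution of the true summaries is when the prior does not wash out.

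Existing theory answers this question only in part. Semiparametric BvM theorems restrict the dimension of the nuisance parameter or require its posterior to contract (Bickel and Kleijn, 2012; Castillo and Rousseau, 2015; Panov and Spokoiny, 2015; Walker, 2023). Ritov et al. (2014) allow any fixed prior and obtain root-$n$ consistency with prior probability one, but no limiting distribution. The work closest to ours is that of van den Boom et al. (2021). They bound the error of a Gaussian approximation for one analysis of a regression with Gaussian errors and Gaussian nuisance covariates. Their bound is small provided the nuisance posterior is weakly correlated and has a concentrated norm. Related concentration properties are known in statistical physics, after averaging over an added side observation (Lelarge and Miolane, 2019; Barbier, 2021) or, in particular models, away from phase transitions (Chen and Issa, 2025).

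We prove that the concentration needed in a randomized trial holds for every nuisance prior at every sample size. The prior may be discrete, multimodal or infinite-dimensional. It may depend on the trial size, and its posterior need not concentrate anywhere. The canonical joint distribution follows, with an information that measures how well the Bayesian model explains the blinded outcomes. Our guarantees hold on average over the nuisance prior, and hence for most of its draws.

Section 2 gives the setting, and Section 3 states the approximation theorems. Sections 4 and 5 apply them to stopping rules and sample size determination. Section 6 presents examples that mark their limits, and Section 7 concludes. Proofs are in the supplementary material.

## 2 Preliminaries

Fix a constant $K\ge2$ and a number of analyses $T$. The analyses use $n=n_1<\dots<n_T=N\le Kn$ patients, where $n_t-n_{t-1}\ge n/K$ and $n_0=0$. The treatment indicators $A_i$ are independent Bernoulli variables, independent of the parameters, with pre-specified means $\pi_i\in[1/K,1-1/K]$. We put $\xi_i=A_i-\pi_i$ and $d_i=\pi_i(1-\pi_i)$. Baseline covariates are held fixed and absorbed into the index $i$.

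The treatment effect is $\delta$, and the hypotheses are $H_0:\delta\le0$ and $H_1:\delta>0$. The nuisance parameter $\eta$ lies in any standard Borel space and has any prior $\Pi$. Given the parameters and assignments, the outcomes $Y_i$ are independent, with density $p_{i,\eta}$ under control and $p^\delta_{i,\eta}$ under treatment. We consider two classes of models.

- **(C) Continuous outcomes.** Here $p_{i,\eta}=\exp(-V_{i,\eta})$ on $\mathbb R$, with $V_{i,\eta}\in C^3$ and $|V''_{i,\eta}|,|V'''_{i,\eta}|\le K$. Treatment acts by $p^\delta_{i,\eta}(y)=p_{i,\eta}(y-\delta)$.
- **(B) Binary outcomes.** The success probability is $\mu_i(\eta)\in[1/K,1-1/K]$ under control and $\mu_i+\delta\lambda(\mu_i)$ under treatment, where $\lambda(\mu)$ is one of $1$, $\mu$ and $1-\mu$. The effect ranges over an interval containing $[-1/(2K),1/(2K)]$ on which these are probabilities.

Class (C) includes normal, logistic and Student errors with unknown scales bounded below. Apart from measurability, the dependence on $i$ and $\eta$ is unrestricted. Tree ensembles, Gaussian processes, sparse regressions and time trends are allowed. So are robust mixture priors on the control arm (Schmidli et al., 2014), with binary rates kept away from 0 and 1.

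Let $P_\delta$ be the law of the trial when $\delta$ is fixed and $\eta\sim\Pi$. In the terms of Gubbiotti and De Santis (2011), this is the conditional approach for $\delta$ and the predictive approach for $\eta$. The *blinded data* at analysis $t$ are $\mathcal Y_t=(Y_1,\dots,Y_{n_t})$. The full data $\mathcal D_t$ also contain $A_1,\dots,A_{n_t}$. We write $L_t(\delta)$, $b_t(\delta)$ and $B_t(\delta)$ for the likelihood ratios of $P_\delta$ to $P_0$ based on $\mathcal D_t$, on $\mathcal Y_t$, and on $(\eta,\mathcal Y_t)$, respectively.

The analysis prior gives $\delta$ a density $w$, independently of $\eta$. The posterior density of $\delta$ is thus proportional to $wL_t$. For a fixed $\gamma\in(0,1)$, the monitored summaries are
$$\tau_t=\Pr(H_1\mid\mathcal D_t),\qquad \tau_{\mathrm P,t}=\Pr(\tau_T\ge\gamma\mid\mathcal D_t)\quad(t<T).$$

Let $g_i=\partial_\delta\log p^\delta_{i,\eta}(Y_i)|_{\delta=0}$ and $v_{t,i}=E_0(g_i\mid\mathcal Y_t)$. Our proxies are built from
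$$S_t=\sum_{i\le n_t}\xi_iv_{t,i},\qquad I_t=\sum_{i\le n_t}d_iv_{t,i}^2,\qquad G_t(\delta)=\exp(\delta S_t-\delta^2I_t/2).$$
The information $I_t$ depends only on the blinded data. For $\mathcal N(\mu_i,1)$ outcomes, $v_{t,i}$ is the residual from the posterior mean of $\mu_i$ in a blinded fit. Thus $S_t$ is a randomization statistic of the kind studied by Rosenbaum (2002).

Constants $C$ depend only on $K$, $T$ and any $\varepsilon$, $c$ or $q$ named in the statement, and bounds are asserted for $n\ge C$. Limits are taken along an arbitrary sequence of models and priors with common $K$ and $T$. All results are therefore uniform in $\Pi$. Because $K$ can be enlarged, the range $|\delta|\le K/\sqrt n$ covers any local alternative.

## 3 Proxies for Arbitrary Nuisance Priors

### 3.1 A Proxy to the Integrated Likelihood

The posterior of $\eta$ may leave each $g_i$ highly uncertain. Lemma 1 shows that it cannot leave these scores strongly correlated.

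**Lemma 1.** *Fix $t$. Let $g=(g_i)_{i\le n_t}$, $v=(v_{t,i})_{i\le n_t}$, $x=g-v$ and $D=\operatorname{diag}(d_i)$. For every $\Pi$ and $|\delta|\le K/\sqrt n$:*

*(a) $E_0\|\operatorname{Cov}_0(g\mid\mathcal Y_t)\|_F^2\le Cn^{3/2}$, where $\|\cdot\|_F$ is the Frobenius norm;*

*(b) $E_0(v^\top Dx)^2\le Cn^{3/2}$;*

*(c) $E_0\,|E_0\{B_t(\delta)x\mid\mathcal Y_t\}|^2\le Cn^{1/2}$.*

Each bound gains a factor of $\sqrt n$ over the Cauchy–Schwarz inequality. For Gaussian noise, part (a) is closely related to the bounds of Dytso et al. (2018) on how abruptly the minimum mean squared error can change. We prove the lemma in Appendix A and use it in Appendix B to obtain our main result.

**Theorem 1.** *For every $\Pi$, $t$, $\varepsilon>0$ and $|\delta|\le K/\sqrt n$,*
$$E_0\{L_t(\delta)-b_t(\delta)G_t(\delta)\}^2\le Cn^{-1/2+\varepsilon}.$$

The factor $b_t$ carries the effect of borrowing. When the prior is informative about the control mean, the pooled outcomes already say something about $\delta$, and $b_t$ can be far from Gaussian. By Theorem 1, the further evidence supplied by unblinding is Gaussian, whatever the prior.

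### 3.2 The Canonical Joint Distribution

Put $S=(S_1,\dots,S_T)$ and $I_0=0$. Let $\Omega_c$ be the event that $I_t-I_{t-1}\ge cn$ for all $t$, which can be checked without unblinding. When the $I_t$ are strictly increasing, let $Q_\delta$ be the normal law with means $\delta I_t$ and covariances $I_{\min(s,t)}$. Otherwise, define $Q_\delta$ arbitrarily. Some statements use the condition
$$\sum_{i\le N}E_0Y_i^2\le KN,\tag{1}$$
which is automatic for binary outcomes.

**Theorem 2.** *For every $\Pi$, $c>0$ and $|\delta|\le K/\sqrt n$,*
$$E_\delta\Big[1_{\Omega_c}\sup_{\mathcal C\text{ convex}}\big|P_\delta(S\in\mathcal C\mid\eta,\mathcal Y_T)-Q_\delta(\mathcal C)\big|\Big]\le Cn^{-1/4}.$$
*Under (1), $\lim_{c\downarrow0}\liminf_nP_\delta(\Omega_c)=1$.*

The proof is in Appendix C. Each analysis refits the model and may change every earlier residual substantially. The increments of $S$ are asymptotically independent despite this refitting.

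### 3.3 Proxies to Posterior and Posterior Predictive Probabilities

For the prior on $\delta$, we assume
$$w(0)\ge1/K,\qquad w\le Kw(0),\qquad w(\delta)\ge w(0)/K\ \text{ for }|\delta|\le n^{-1/2}.\tag{2}$$
This covers fixed diffuse priors as well as skeptical priors of width $n^{-1/2}$. Let $q_t(\delta\mid s)$ be the probability density proportional to
$$w(\delta)\,b_t(\delta)\exp(\delta s-\delta^2I_t/2),$$
and let $\tilde\tau_t(s)=\int_0^\infty q_t(\delta\mid s)\,d\delta$. This function increases strictly from 0 to 1.

Let $s_\gamma$ solve $\tilde\tau_T(s_\gamma)=\gamma$, put $\Delta_t=I_T-I_t$, and define
$$\tilde\tau_{\mathrm P,t}(s)=\int q_t(\delta\mid s)\,E_\delta\Big[\Phi\Big(\frac{s+\delta\Delta_t-s_\gamma}{\sqrt{\Delta_t}}\Big)\,\Big|\,\mathcal Y_t\Big]d\delta.$$
Here and below, a $\Phi$ term involving $\Delta_t$ is set to zero when $\Delta_t\le0$, and the proxies are defined arbitrarily when $I_t=0$. Both events have vanishing probability under (1).

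The proxies simplify when neither the prior nor the blinded data are locally informative about $\delta$:
$$w(h/\sqrt n)/w(0)\to1\quad\text{and}\quad E_0|b_T(h/\sqrt n)-1|\to0\qquad\text{for every }h\in\mathbb R.\tag{3}$$
An intercept with a smooth prior guarantees the second limit, regardless of the rest of $\Pi$.

**Lemma 2.** *Consider class (C), or class (B) with $\lambda=1$, and let $\pi_i$ be constant within stages. Suppose that $\eta$ contains an intercept for each stage, added to the control outcomes in (C) or to the control probabilities in (B). Suppose the intercepts are independent of each other and of the rest of $\eta$, with densities of total variation at most $K$. Then $E_0|b_T(\delta)-1|\le Cn^{-1/2}$ for $|\delta|\le K/\sqrt n$. If all $\pi_i$ are equal, one common intercept suffices.*

**Theorem 3.** *Assume (1) and (2). The following limits hold in $P_{\delta_0}$-probability for $|\delta_0|\le K/\sqrt n$.*

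*(a) The total variation distance between the posterior of $\delta$ and $q_t(\cdot\mid S_t)$ tends to zero. Hence $\tau_t-\tilde\tau_t(S_t)\to0$.*

*(b) Under (3), the same holds with $\mathcal N(S_t/I_t,1/I_t)$ in place of $q_t$. Hence $\tau_t-\Phi(Z_t)\to0$, where $Z_t=S_t/\sqrt{I_t}$.*

**Theorem 4.** *Under (1) and (2), $\tau_{\mathrm P,t}-\tilde\tau_{\mathrm P,t}(S_t)\to0$ in the same sense. If (3) also holds, then $\tau_{\mathrm P,t}-\psi_t(Z_t)\to0$, where*
$$\psi_t(z)=E_0\Big[\Phi\Big(\frac{z\sqrt{I_T}-\Phi^{-1}(\gamma)\sqrt{I_t}}{\sqrt{\Delta_t}}\Big)\,\Big|\,\mathcal Y_t\Big].$$

These three results are proved in Appendix D. Theorem 3(b) is a BvM theorem with no condition on the dimension, entropy or contraction of the nuisance parameter. The function $\psi_t$ is the predictive power of Spiegelhalter et al. (1986), averaged over the final information.

## 4 Stopping Rules

At each interim analysis, a design stops for success if a chosen summary reaches its threshold. Otherwise, it stops for failure if a chosen summary is below a second threshold. The final analysis declares failure unless it declares success. Thresholds at analysis $t$ may be constants or functions of $\mathcal Y_t$. We treat two cases:

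1. The design uses only posterior probabilities. Its *proxy design* replaces $\tau_t$ by $\tilde\tau_t(S_t)$.
2. Condition (3) holds and the design uses either type of summary. Its proxy design uses $\Phi(Z_t)$ and $\psi_t(Z_t)$.

These proxies are monotone in $S_t$. Given $\mathcal Y_T$, each outcome of the proxy design therefore corresponds to a rectangle of values of $S$.

**Corollary 1.** *Assume (1), (2) and one of the two cases. Let $\mathcal E$ be the event that the true design stops at a given analysis with a given conclusion. Let $\mathcal R$ be the corresponding rectangle. For $|\delta|\le K/\sqrt n$,*
$$E_\delta\big|P_\delta(\mathcal E\mid\eta,\mathcal Y_T)-Q_\delta(\mathcal R)\big|\to0.$$

We prove the corollary in Appendix D. To apply it to a spending function $(\alpha_t)$, compute the Lan–DeMets boundary $s_t$ from $I_1,\dots,I_t$. Use $\tilde\tau_t(s_t)$ as the success threshold for $\tau_t$, or $\Phi(s_t/\sqrt{I_t})$ under (3). Without interim stopping for failure, Markov's inequality gives
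$$\Pi\big\{\eta:\ |P_0(\text{success by analysis }t\mid\eta)-\alpha_t|>\varepsilon\big\}\to0\qquad\text{for every }\varepsilon>0.$$
Adding rules for failure can only lower these error probabilities. Under (3), standard group sequential software thus calibrates the Bayesian design from one blinded model fit per analysis, with no simulated trials.

## 5 Sample Size Determination

By Corollary 1, the unconditional stopping probabilities are $E_\delta Q_\delta(\mathcal R)+o(1)$. Under (3), the law of the blinded data does not depend on $\delta$ in the limit, so they also equal $E_0Q_\delta(\mathcal R)+o(1)$. For fixed thresholds on posterior probabilities, the model and prior then matter only through the null distribution of $(I_1,\dots,I_T)$.

This distribution reflects how much the model has learned. For $\mathcal N(\mu_i,1)$ outcomes,
$$E_0I_t=\sum_{i\le n_t}d_i\{1-E_0\operatorname{Var}_0(\mu_i\mid\mathcal Y_t)\}.$$

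Now suppose that covariates are sampled independently from one distribution, and that the model, prior and allocation probability are the same for all patients and sample sizes. By exchangeability, the expected information per patient at sample size $m$ is
$$\iota(m)=d_1E_0\big[E_0(g_1\mid\text{covariates and outcomes of $m$ patients})^2\big].$$
Jensen's inequality shows that $\iota$ is nondecreasing. Simulations at two sample sizes therefore bracket $\iota$ at every size between them. The next section shows that either end of a wide bracket can be attained.

## 6 Examples

### 6.1 A Trial with Many Biomarkers

Each patient has $M$ independent uniform markers $\sigma_{i,j}\in\{-1,1\}$, exactly one of which is prognostic. Its index $\eta$ is uniform on $\{1,\dots,M\}$, and $\mu_i=1/2+\sigma_{i,\eta}/4$. We take $T=1$, $\pi_i=1/2$ and $\lambda=1$. We set $M=\lceil e^{\kappa n_*}\rceil$, where $\kappa=\frac34\log3-\log2$. Probabilities in this subsection also average over the markers.

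**Proposition 1.** *Let $n_*\to\infty$.*

*(a) If $n/n_*\to r$, then $I_1/n$ converges in $P_0$-probability to $1$ when $0<r<1$ and to $4/3$ when $r>1$.*

*(b) If $n=n_*$, there is a $c>0$ such that, for large $n$ and all statistics $\hat S$ and $\hat I$,*
$$\sup_{|\delta|\le n^{-1/2}}E_0\big\{L_1(\delta)-b_1(\delta)e^{\delta\hat S-\delta^2\hat I/2}\big\}^2\ge cn^{-1/2}.$$

The proof is in Appendix E. By part (a), the information per patient can jump anywhere between two simulated sample sizes without changing its limiting values at those sizes. By part (b), no choice of score and information improves the exponent in Theorem 1.

### 6.2 Two Necessary Restrictions

The exceptional set of nuisance values cannot be removed. Take $\mathcal N(\mu_i,1)$ outcomes, equal allocation and a standard normal prior for $\delta$. Let $\mu_i$ be a common intercept plus a patient effect, all independent standard normal under $\Pi$. The posterior of $\delta$ is then asymptotically normal about the difference in means, with variance $8/n$. If in fact $\mu_i=3(-1)^i$, that difference has asymptotic variance $40/n$. The rule $\tau_1\ge0.975$ has limiting type I error $1-\Phi(1.96/\sqrt5)\approx0.19$.

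The effect scale also matters. Suppose that with prior probability $1/2$ all $\mu_i$ equal $1/2$, and that otherwise they are independent and uniform on $\{1/4,3/4\}$. Both components produce fair coin flips under the null. A shift of $\delta$ in the conditional log odds changes their success rates by $\delta/4$ and $3\delta/16$, up to $O(\delta^2)$. The integrated likelihood is then asymptotically a mixture of two Gaussian likelihoods with different information. The fourth-derivative calculation in Appendix E shows that Theorem 1 fails for this model.

## 7 Discussion

In a two-arm randomized trial, the canonical joint distribution does not require the nuisance parameter to be learned. An arbitrary nuisance prior enters the design through two blinded quantities, the information $I_t$ and the borrowing factor $b_t$.

Several questions remain. The number of analyses is fixed, and Theorems 3 and 4 give uniform convergence without a rate. Theorem 4 allows borrowing, but we have not shown that $\tilde\tau_{\mathrm P,t}$ is monotone, so Corollary 1 covers predictive thresholds only under (3). Conditional odds ratios need some restriction on the prior. Censored outcomes and response-adaptive allocation are not treated.

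## Supplementary Material

Unless otherwise indicated, $|\delta|\le K/\sqrt n$, and $E$, $\|\cdot\|_q$, $O_P$ and $o_P$ refer to $P_0$. We write $X\prec r$ if, for every $q$, $\|X\|_q\le Cr$ for $n\ge C$. By Hölder's inequality, such bounds can be multiplied. In Appendices A and B, we fix $t$, omit it from the notation, and write $\langle\cdot\rangle=E_0(\cdot\mid\mathcal Y_t)$ for integration over the posterior of $\eta$.

### Appendix A: Proof of Lemma 1

#### A.1 Moment bounds

Put
$$\ell_i=p^\delta_{i,\eta}(Y_i)/p_{i,\eta}(Y_i),\qquad \beta_i=1-\pi_i+\pi_i\ell_i,\qquad k_i=(\ell_i-1)/\beta_i.$$
Then $B=\prod_i\beta_i$ and $b=\langle B\rangle$. For all real $u$,
$$E(e^{ug_i}\mid\eta)\le e^{Cu^2},\qquad|\log\ell_i-\delta g_i|\le C\delta^2.\tag{4}$$
In (B), this holds because $g_i$ is bounded and centered and $\ell_i=1+\delta g_i$. In (C), $g_i=V_i'(Y_i)$, and Taylor's theorem gives the second bound together with
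$$p_i(y-u)\ge p_i(y)\exp\{uV_i'(y)-Ku^2/2\}.$$
Integrating over $y$ gives the first bound. Integrating over $u$ gives
$$p_i(y)\le C\exp\{-V_i'(y)^2/(2K)\}.\tag{5}$$

As a function of $\log\ell_i$, $k_i$ has value 0 and slope 1 at zero, and its first two derivatives are bounded. Hence
$$|k_i|\le C|\delta|(1+|g_i|),\qquad|k_i-\delta g_i|\le C\delta^2(1+g_i^2).\tag{6}$$

For every constant $a$, we also have
$$g_i,\ \ v_i,\ \ e^{a|g|^2/n},\ \ e^{a|v|^2/n},\ \ B^{\pm1},\ \ b^{\pm1},\ \ L,\ \ e^{a\delta S},\ \ G^{\pm1}\ \prec\ 1.\tag{7}$$
The bounds for $g$ follow from (4) and independence given $\eta$. For $B^{\pm1}$, use also that $\beta_i^q\le1-\pi_i+\pi_i\ell_i^q$ when $|q|\ge1$. Jensen's inequality then gives the bounds for $v$, $b^{\pm1}$ and $L=\langle\prod_i\ell_i^{A_i}\rangle$. Finally, the assignments are independent of the outcomes under $P_0$, so Hoeffding's lemma gives $E(e^{uS}\mid\mathcal Y)\le e^{u^2|v|^2/8}$.

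#### A.2 A stability inequality

Let $p_\eta(y)=\prod_ip_{i,\eta}(y_i)$. In (C), put $\nabla_j=\partial/\partial y_j$ and $\mathcal H=\sum_j\nabla_j^2$. In (B), let $y^j$ be $y$ with coordinate $j$ flipped, and put $\nabla_jf(y)=f(y^j)-f(y)$ and $\mathcal H=\sum_j\nabla_j$. For vector-valued $f(\eta,y)$, let $\Gamma(f)=\sum_j|\nabla_jf|^2$.

Take $\varphi=g$ or $\varphi=B$, and let $\chi=\varphi-\langle\varphi\rangle$. We claim that
$$E\Gamma(\chi)+E\sum_j|\langle\chi g_j\rangle|^2\le C\big(\sqrt n\,\|\varphi\|_4^2+\|\varphi\|_2\|\mathcal H\varphi\|_2\big).\tag{8}$$

We first justify the calculus in (C). By (5) and the Lipschitz property of $V_i'$, the functions $p_\eta$ and $\varphi p_\eta$ and their first two derivatives are bounded in $(\eta,y)$ for fixed $n$. Thus $\langle\varphi\rangle$ can be differentiated twice under the integral sign. Its derivatives are polynomials in posterior means of quantities bounded by multiples of $(1+B)(1+|g|)^3$. They have all moments, which justifies every integration by parts below.

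The expression $\mathcal H|\chi|^2-2\chi\cdot\mathcal H\chi$ equals $2\Gamma(\chi)$ in (C) and $\Gamma(\chi)$ in (B). Since $\langle\chi\rangle=0$ and $\mathcal H\langle\varphi\rangle$ depends only on $y$, we have $E[\chi\cdot\mathcal H\langle\varphi\rangle]=0$. Integration or summation by parts now gives
$$E\Gamma(\chi)\le E\big[|\chi|^2\,\mathcal Hp_\eta/p_\eta\big]-2E[\chi\cdot\mathcal H\varphi].$$
Given $\eta$, the ratio $\mathcal Hp_\eta/p_\eta$ is a sum of independent centered terms with bounded variances. These terms are $g_j^2-V_j''$ in (C) and $p_j(1-y_j)/p_j(y_j)-1$ in (B). The ratio therefore has $L^2$ norm at most $C\sqrt n$, and the Cauchy–Schwarz inequality bounds $E\Gamma(\chi)$ as claimed.

For the second term of (8), note that
$$\int\chi(\eta,y)\,p_\eta(y)\,\Pi(d\eta)=0\quad\text{for every }y.\tag{9}$$
In (C), differentiating (9) gives $\langle\chi g_j\rangle=\langle\nabla_j\chi\rangle$. In (B), write $\lambda(\mu)=\lambda_1\mu+\lambda_0(1-\mu)$ with $\lambda_0,\lambda_1\in\{0,1\}$. Then
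$$g_jp_\eta(y)=(2y_j-1)\{\lambda_{y_j}p_\eta(y)+\lambda_{1-y_j}p_\eta(y^j)\}.$$
Applying (9) at $y$ and at $y^j$, and using $p_\eta(y^j)\le Kp_\eta(y)$, gives $|\langle\chi g_j\rangle|\le K\langle|\nabla_j\chi|\rangle$. Jensen's inequality completes the proof of (8).

#### A.3 The three bounds

**Part (a).** Take $\varphi=g$. Its $i$th coordinate depends on $y$ only through $y_i$. Hence $|\mathcal Hg|\le C\sqrt n$ and $\Gamma(g)\le Cn$, while $\|g\|_4^2\le Cn$. Inequality (8) gives (a), and also
$$E\Gamma(v)\le2E\Gamma(x)+2E\Gamma(g)\le Cn^{3/2}.\tag{10}$$

**Part (c).** Take $\varphi=B$, and note that $\langle Bx\rangle=\langle(B-b)g\rangle$. In (C), the first two $y_j$-derivatives of $\log\ell_j$ are bounded by $K|\delta|$, so $|\nabla_j^2\beta_j|\le C|\delta|\beta_j$. In (B), $|\nabla_j\beta_j|\le C|\delta|\beta_j$. In both classes, $|\mathcal HB|\le C\sqrt n\,B$. Now apply (7) and (8).

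**Part (b).** Let $u=Dv$ and $R=\sum_jX_j$, where
$$X_j=u_jg_j-\nabla_ju_j\ \text{ in (C)},\qquad X_j=u_jg_j-\lambda_{y_j}(1-2y_j)\nabla_ju_j\ \text{ in (B)}.$$
The subtracted terms depend only on $y$. Thus $v^\top Dx=R-\langle R\rangle$, and it suffices to bound $ER^2$.

In (C), two integrations by parts give the second-order Stein identity (cf. Bellec and Zhang, 2021):
$$ER^2=E\sum_jV_j''u_j^2+E\sum_{i,j}(\nabla_iu_j)(\nabla_ju_i)\le Cn+E\Gamma(u).$$

In (B), let $E_j$ integrate over $Y_j$ given $\eta$ and the other outcomes. These operators commute, and $E_jX_j=0$. Hence, for $i\ne j$,
$$E[X_iX_j]=E[(X_i-E_jX_i)(X_j-E_iX_j)].$$
Moreover, $|X_i-E_jX_i|\le C\{|\nabla_ju_i(y)|+|\nabla_ju_i(y^i)|\}$. The $X_j$ are bounded, and flipping one coordinate changes probabilities by a factor of at most $K$. Therefore $ER^2\le Cn+CE\Gamma(u)$.

In both classes, (10) finishes the proof. ∎

### Appendix B: Proof of Theorem 1

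We use the following observation. If $W,X\prec1$ and $EX^2\le Cn^{-1/2}$, then
$$E[|W|X^2]\le Cn^{-1/2+\varepsilon}.\tag{11}$$
Indeed, the event $|W|>n^\varepsilon$ contributes $O(n^{-1})$ by the inequalities of Markov and Hölder.

Let $F(u)=\prod_i(1+\xi_iu_i)$. Since $\ell_i^{A_i}=\beta_i(1+\xi_ik_i)$, we have exactly $L=\langle BF(k)\rangle$. Averaging $F(u)F(u')$ over the assignments gives $\mathcal K(u,u')=\prod_i(1+d_iu_iu_i')$.

Let superscripts $(1)$ and $(2)$ denote two independent posterior draws of $\eta$. Each draw has the same joint law with $\mathcal Y$ as $\eta$ has under $P_0$. Then
$$E\{L-bF(\delta v)\}^2=E\Big[B^{(1)}B^{(2)}\big\{\mathcal K(k^{(1)},k^{(2)})-\mathcal K(k^{(1)},\delta v)-\mathcal K(\delta v,k^{(2)})+\mathcal K(\delta v,\delta v)\big\}\Big].$$

For real $z_i$ and $z_i'$, telescoping gives
$$\Big|\prod_i(1+z_i)-e^{\sum_iz_i'}\Big|\le e^{\sum_i(|z_i|+|z_i'|)}\sum_i\big(|z_i-z_i'|+z_i'^2\big).$$
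By (6) and (7), we may therefore replace each $\mathcal K$ by the corresponding exponential, with $\delta g$ in place of $k$, at a cost $\prec n^{-1/2}$. Put
$$a_j=\delta^2v^\top Dx^{(j)},\qquad r=\delta^2x^{(1)\top}Dx^{(2)}.$$
The expression in braces becomes
$$e^{\delta^2I}\big(e^{a_1+a_2+r}-e^{a_1}-e^{a_2}+1\big)=e^{\delta^2I}r+O\big\{W(a_1^2+a_2^2+r^2)\big\},$$
where $W=\exp(\delta^2I+|a_1|+|a_2|+|r|)\prec1$.

Parts (a) and (b) of Lemma 1 give $Er^2+Ea_j^2\le Cn^{-1/2}$, so (11) controls the remainder. The linear term contributes
$$E\big[e^{\delta^2I}\,\delta^2\langle Bx\rangle^\top D\langle Bx\rangle\big],$$
which is controlled by part (c) and (11). Hence $E\{L-bF(\delta v)\}^2\le Cn^{-1/2+\varepsilon}$.

It remains to replace $F(\delta v)$ by $G$. Since $|1+z|\le e^{z+z^2}$ for all real $z$, (7) gives $F(\delta v)\prec1$. Outside an event of probability $O(n^{-3})$, we have $\max_i|\delta v_i|\le1/2$, and then
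$$|\log F(\delta v)-\log G|\le\delta^2\Big|\sum_i(\xi_i^2-d_i)v_i^2\Big|+C|\delta|^3\sum_i|v_i|^3\prec n^{-1/2}.$$
The last bound uses Hoeffding's inequality given $\mathcal Y$. Hölder's inequality now yields $E[b^2\{F(\delta v)-G\}^2]\le C/n$. ∎

### Appendix C: Proof of Theorem 2

Let $x_t=(g_i-v_{t,i})_{i\le n_t}$, and pad $v_t$ and $x_t$ with zeros to length $N$. For $s\le t$, the tower property gives $v_s^\top Dv_t-I_s=E(v_s^\top Dx_s\mid\mathcal Y_t)$. By Lemma 1(b),
$$\|v_s^\top Dv_t-I_s\|_2\le Cn^{3/4}.\tag{12}$$

Under $P_\delta$ and given $(\eta,\mathcal Y_T)$, the $A_i$ are independent with means $\pi_i+d_ik_i$. Let $m$ and $\Sigma$ be the conditional mean and covariance of $S$, and let $m^\circ=(\delta I_t)$ and $\Sigma^\circ=(I_{\min(s,t)})$. We have
$$m_t-m_t^\circ=\delta v_t^\top Dx_t+\sum_id_i(k_i-\delta g_i)v_{t,i},\qquad|\Sigma_{st}-v_s^\top Dv_t|\le\sum_i|k_iv_{s,i}v_{t,i}|.$$
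By Lemma 1(b), (6), (7) and (12), the variable
$$R=n^{-1/2}|m-m^\circ|+n^{-1}\|\Sigma-\Sigma^\circ\|_F+n^{-3/2}\sum_{t,i}|v_{t,i}|^3$$
satisfies $\|R\|_2\le Cn^{-1/4}$.

We use the following theorem of Bentkus (2005). Suppose independent centered vectors $X_i\in\mathbb R^T$ have a sum with invertible covariance $\Sigma$. Then the law of the sum differs from $\mathcal N(0,\Sigma)$ on convex sets by at most $CT^{1/4}\sum_iE|\Sigma^{-1/2}X_i|^3$.

On $\Omega_c$, the smallest eigenvalue of $\Sigma^\circ$ is at least $cn/4$, because the differencing matrix has norm at most 2. If also $R\le c/8$, the smallest eigenvalue of $\Sigma$ is at least $cn/8$. Bentkus's theorem, followed by Pinsker's inequality for the two normal laws, then bounds the supremum in Theorem 2 by $CR$. This bound is trivial when $R>c/8$. Finally, $E_\delta R=E[B_TR]\le Cn^{-1/4}$.

For the second assertion, let $\sum'$ run over the patients of stage $t$, and put $v_0=0$. By (12),
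$$I_t-I_{t-1}=(v_t-v_{t-1})^\top D(v_t-v_{t-1})+o_P(n)\ge\frac1{2K}{\sum}'v_{t,i}^2+o_P(n).$$
We have $E(Y_ig_i\mid\eta)=1$ in (C) and $E(Y_ig_i\mid\eta)=\lambda(\mu_i)\ge1/K$ in (B). Also, $\|Y_ig_i\|_{3/2}\le C\|Y_i\|_2$.

Independent centered variables satisfy $E|\sum X_i|^{3/2}\le2\sum E|X_i|^{3/2}$ (von Bahr and Esseen, 1965). Applied given $\eta$ and combined with (1), this shows that $\sum'\{Y_ig_i-E(Y_ig_i\mid\eta)\}$ has $L^1$ norm $O(n^{2/3})$. Conditioning on $\mathcal Y_t$ gives
$${\sum}'Y_iv_{t,i}\ge n/K^2+o_P(n).$$
Since $\sum'Y_i^2=O_P(n)$, the Cauchy–Schwarz inequality shows that $n^{-1}\sum'v_{t,i}^2$ is bounded away from zero in probability. This proves the assertion under $P_0$. It transfers to $P_\delta$ because every event $\mathcal E$ determined by the data satisfies
$$P_\delta(\mathcal E)\le\|L_T\|_2\,P_0(\mathcal E)^{1/2}\le CP_0(\mathcal E)^{1/2}.\tag{13}$$
∎

### Appendix D: Posterior Summaries and Stopping Rules

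#### D.1 Proof of Lemma 2

Given $\eta$, a blinded outcome has density $(1-\pi_i)p_i+\pi_ip_i^\delta$. In (B), this equals $p_i^{\pi_i\delta}$. In (C), by (4), the ratios of both densities to $p_i$ equal $1+\pi_i\delta g_i$ up to $C\delta^2$ in $L^2(p_i)$. Since $\beta_i\ge1/K$, their squared Hellinger distance is at most $C\delta^4$. The two product laws are thus within $C\sqrt n\,\delta^2$ in total variation.

The product $\prod_ip_i^{\pi_i\delta}$ is the null law with each intercept shifted by at most $|\delta|$. These shifts change $\Pi$ by at most $TK|\delta|$ in total variation. The result follows because $E|b_T-1|$ is twice the total variation distance between the blinded laws. ∎

#### D.2 Proof of Theorem 3

By (13), it suffices to work under $P_0$. Put $\delta=h/\sqrt n$ and $\omega(h)=w(\delta)/w(0)$, where $h$ is now unrestricted. Then $\omega\le K$ and $\int\omega\,dh\le K\sqrt n$. For fixed $H$, Theorem 1 gives
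$$\int_{|h|\le H}\omega\,|L_t-b_tG_t|\,dh=o_P(1).$$

To control the tails of $L_t$, let $\hat\delta=n^{-1}\sum_{i\le n}\xi_iY_i/d_i$. Under any $P_\delta$, its mean given $\eta$ is $\delta$ times a number in $[1/K,1]$. By (1), its expected conditional variance is at most $C(1+\delta^2)/n$.

Let $\mathcal T=\{|\hat\delta|\le H/(2K\sqrt n)\}$. Chebyshev's inequality gives $P_0(\mathcal T)\ge1-C/H^2$, and $P_\delta(\mathcal T)\le C(h^{-2}+n^{-1})$ for $|h|>H$. Hence
$$E\Big[1_{\mathcal T}\int_{|h|>H}\omega L_t\,dh\Big]\le C(H^{-1}+n^{-1/2}).$$

For the tails of the proxy, $G_t\le e^{a|h|-ch^2/2}$ on $\Omega_c\cap\{|S_t|\le a\sqrt n\}$. This event has probability near one for small $c$ and large $a$, and $Eb_t(\delta)=1$ for every $\delta$. Both tails are therefore negligible as $n\to\infty$ and then $H\to\infty$. We conclude that
$$\int\omega\,|L_t-b_tG_t|\,dh=o_P(1).\tag{14}$$
By (2), Jensen's inequality and (7),
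$$\Big(\int\omega b_tG_t\,dh\Big)^{-1}\le K\int_0^1(b_tG_t)^{-1}dh=O_P(1).$$
Normalizing in (14) proves (a).

Under (3), $b_t=E(b_T\mid\mathcal Y_t)\to1$ in $L^1$ for each $h$, and hence in $L^2$ by (7). Dominated convergence on $|h|\le H$ and the same tail bounds give $\int|\omega b_t-1|G_t\,dh=o_P(1)$. This proves (b). ∎

#### D.3 Comparison with thresholds

We need two properties of $\tilde\tau_t$. By (7), the integrals of $b_t$ over $h\in[1/2,1]$ and over $h\in[-1,-1/2]$ are bounded away from zero in probability. By the tail bound in D.2, $\int\omega b_te^{a|h|-h^2I_t/(2n)}dh=O_P(1)$ for every $a$. Also, $I_t=O_P(n)$. Thus $q_t(\cdot\mid\sqrt n\,u)$ gives each of these two intervals of $h$ a mass that is bounded away from zero in probability, uniformly over $|u|\le a$.

First, the derivative of $u\mapsto\tilde\tau_t(\sqrt n\,u)$ is the covariance of $h$ and $1\{h>0\}$ under $q_t$. This is at least the product of the two masses. So, with probability near one, the values $|u|\le a$ at which the proxy is within $\varepsilon$ of a threshold form an interval of length $O(\varepsilon)$. If the threshold $\gamma_t$ is a function of $\mathcal Y_t$, so is this interval. Theorems 2 and 3, with $\varepsilon\downarrow0$ and then $a\to\infty$, give
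$$P_0\big[1\{\tau_t\ge\gamma_t\}\ne1\{\tilde\tau_t(S_t)\ge\gamma_t\}\big]\to0.\tag{15}$$

Second, for $u\ge0$, the odds of $h>0$ under $q_T(\cdot\mid\sqrt n\,u)$ are at least $e^{u/2}$ times the mass of $[1/2,1]$ at $u=0$. A symmetric bound holds for $u\le0$. Hence $s_\gamma=O_P(\sqrt n)$.

#### D.4 Proof of Theorem 4

We again work under $P_0$. Fix $h$, and put
$$J=\Phi\{(S_t+\delta\Delta_t-s_\gamma)/\sqrt{\Delta_t}\},\qquad X=b_T\big[G_T1\{S_T\ge s_\gamma\}-G_tJ\big].$$
We claim that $E(X\mid\mathcal D_t)\to0$ in $L^2$. Theorem 2 does not give this directly, because $\mathcal D_t$ fixes the first $n_t$ assignments. We use two conditionally independent copies, a device familiar from Diaconis and Freedman (1984).

Continue the trial twice, independently given $\mathcal D_t$, and mark the continuations by primes. Then $E\{E(X\mid\mathcal D_t)^2\}=E[X'X'']$. Given both outcome sequences, the vector
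$$(S_t,\ S_T'-S_t,\ S_T''-S_t)\tag{16}$$
is a sum of independent centered terms. By (12), its covariance is $\operatorname{diag}(I_t,\Delta_t',\Delta_t'')+o_P(n)$, except possibly for the covariance of the last two coordinates.

That entry is $u'^\top Du''$, where $u'$ consists of the first $n_t$ coordinates of $v_T'-v_t$, and similarly for $u''$. Given $\mathcal Y_t$, these vectors are independent and centered. By the law of total covariance, their covariance matrix is dominated by $\operatorname{Cov}\{(g_i)_{i\le n_t}\mid\mathcal Y_t\}$. Lemma 1(a) therefore gives $E(u'^\top Du'')^2\le Cn^{3/2}$, so this entry is also $o_P(n)$.

Every subsequence has a further subsequence along which $(I_t,\Delta_t',\Delta_t'')/n$, $(s_\gamma',s_\gamma'')/\sqrt n$ and $(b_T',b_T'')$ converge jointly in law. The limiting informations are positive by Theorem 2. The conditional Lyapunov condition holds by (7). Hence (16), divided by $\sqrt n$, converges jointly with these variables to three conditionally independent centered normal variables.

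For $W\sim\mathcal N(0,\Delta_t)$, the mean of $e^{\delta W-\delta^2\Delta_t/2}1\{S_t+W\ge s_\gamma\}$ is $J$. So, given the limiting outcome statistics and the limit of $S_t/\sqrt n$, the limits of $X'$ and $X''$ are independent and centered. The product $X'X''$ is an almost surely continuous function of the convergent variables, and it is uniformly integrable by (7). Thus $E[X'X'']\to0$, which proves the claim.

Bayes' formula gives
$$\tau_{\mathrm P,t}=\frac{\int\omega\,E[L_T1\{\tau_T\ge\gamma\}\mid\mathcal D_t]\,dh}{\int\omega L_t\,dh}.$$
Under $P_0$, all outcomes are independent of the assignments, so the definition of the proxy reads
$$\tilde\tau_{\mathrm P,t}(S_t)=\frac{\int\omega\,G_tE[b_TJ\mid\mathcal D_t]\,dh}{\int\omega b_tG_t\,dh}.$$
By Theorem 1, (15) and the claim, the integrands in the two numerators differ by $o(1)$ in $L^1$ for each $h$. They are bounded by $\omega L_t$ and $\omega b_tG_t$, respectively. Dominated convergence on $|h|\le H$ and the tail bounds of D.2 show that the numerators differ by $o_P(1)$. The denominators were compared in D.2. This proves the first assertion.

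Under (3), Theorems 2 and 3(b) show that $\{\tau_T\ge\gamma\}$ and $\{Z_T\ge\Phi^{-1}(\gamma)\}$ differ with vanishing probability. We repeat the argument, replacing $\omega$, $b_t$ and $b_T$ in the proxy by 1 and $s_\gamma$ by $\Phi^{-1}(\gamma)\sqrt{I_T}$. Integrating $J$ over $\delta\sim\mathcal N(S_t/I_t,1/I_t)$ then gives the integrand of $\psi_t(Z_t)$. ∎

#### D.5 Proof of Corollary 1

In the first case, (13) and (15) show that the true and proxy designs agree with probability tending to one.

In the second case, the proof of (15) applies once the slopes of $\Phi$ and $\psi_t$ are bounded below on compact sets. This is clear for $\Phi$. For $\psi_t$, consider the event
$$P_0\big(\Omega_c\cap\{I_T\le n/c\}\mid\mathcal Y_t\big)\ge1/2,$$
whose probability is near one for small $c$. On this event, the slope of $\psi_t$ on $[-a,a]$ is at least a positive constant depending on $a$, $c$ and $\gamma$. The two designs again agree with probability tending to one.

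Finally, $\mathcal R$ is convex and determined by $\mathcal Y_T$, so Theorem 2 applies to it. ∎

### Appendix E: Proof of Proposition 1

The construction is a planted random energy model (cf. Derrida, 1981). By symmetry, take $\eta=1$. Put $e_i=2Y_i-1$. For $\theta\in\mathbb R^n$, define
$$X_j(\theta)=\prod_i(1+e_i\sigma_{i,j}/2+2e_i\theta_i),\qquad\bar X(\theta)=\prod_i(1+2e_i\theta_i).$$
The ratio $\sum_jX_j(\theta)/\sum_jX_j(0)$ equals $L_1(\delta)$ when $\theta_i=\delta A_i$, and it equals $b_1(\delta)$ when $\theta_i=\delta/2$. For these choices and for $\theta=0$, we have $\sum_ie_i\theta_i=O_P(1)$.

Given the outcomes, the assignments and the first marker, the variables $W_j=X_j(\theta)/\bar X(\theta)$, $j\ge2$, are independent and identically distributed with mean one. Let $P^*$ be their size-biased law. Under $P^*$, $\log W$ is a sum of independent bounded terms, with mean $\kappa n+O_P(1)$ and variance of order $n$.

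Split $M^{-1}\sum_{j\ge2}W_j$ into three parts:

- The terms with $W_j\le Me^{-n^{1/4}}$ contribute variance at most $e^{-n^{1/4}}$.
- A term with $W_j>Me^{n^{1/4}}$ occurs with probability at most $e^{-n^{1/4}}$.
- The remaining terms have total mean at most $P^*(|\log W-\log M|\le n^{1/4})$, which vanishes by the central limit theorem.

Thus
$$M^{-1}\sum_{j\ge2}W_j=P^*(W\le Me^{-n^{1/4}})+o_P(1).\tag{17}$$
The limit is 1 if $r<1$, and it is $1/2$ if $n=n_*$.

**Part (a).** We have $X_1(0)=e^{\kappa n+o_P(n)}$. Let $m(y)$ be the null marginal probability of $y$ given the markers, so that $v_{1,i}=e_i\{1+m(Y^i)/m(Y)\}$.

If $r<1$, then $X_1(0)/M\to0$, and (17) gives $2^nm(Y)\to1$. The same argument applies with $Y_i$ flipped, so $v_{1,i}-2e_i\to0$. Boundedness and exchangeability give $I_1/n\to1$.

If $r>1$, then $\sum_{j\ge2}X_j(0)=O_P(M)$ is negligible relative to $X_1(0)$. The posterior concentrates on $\eta=1$, and $I_1/n\to Eg_1^2/4=4/3$.

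**Part (b).** We have $X_1(0)=3^k/2^n$, where $k\sim\mathrm{BIN}(n,3/4)$ counts the patients with $e_i=\sigma_{i,1}$. The event $\mathcal E=\{M\le X_1(0)<3M\}$ specifies a single value $k=3n/4+O(1)$. By Stirling's formula, its probability is of order $n^{-1/2}$.

Condition on $\mathcal E$. Formula (17) remains valid, and the $e_i$ remain independent uniform signs that are independent of the pattern of agreements. The score $g_i$ is $4e_i/3$ at agreements and $4e_i$ elsewhere, and $X_1(\theta)=X_1(0)\prod_i(1+\theta_ig_i)$.

Put $\delta=h/\sqrt n$ and $\rho=X_1(0)/\{X_1(0)+M/2\}\in[2/3,6/7]$. Expanding the products gives
$$L_1=\rho\,e^{h(U_1+U_1')-4h^2/3}+(1-\rho)\,e^{h(U_0+U_0')-h^2}+o_P(1),$$
$$b_1=\rho\,e^{hU_1-2h^2/3}+(1-\rho)\,e^{hU_0-h^2/2}+o_P(1),$$
where
$$(U_0,U_1,U_0',U_1')=n^{-1/2}\sum_i(e_i,\ g_i/2,\ 2\xi_ie_i,\ \xi_ig_i).$$
This vector converges to a centered normal vector.

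When the vector is zero, the logarithm of the ratio of the two main terms has fourth derivative $\rho(1-\rho)$ at $h=0$. Hence there is a fixed $h_0\in(0,1/2]$ for which its fourth difference on $\{0,\pm h_0,\pm2h_0\}$ is bounded away from zero. By continuity, this remains true when the vector lies in a small fixed neighborhood of zero, an event whose conditional probability is bounded below.

The fourth difference of any quadratic vanishes. So, with probability at least a constant multiple of $n^{-1/2}$, the error $|L_1-b_1e^{\delta\hat S-\delta^2\hat I/2}|$ exceeds a fixed positive constant at one of these five points, whatever $\hat S$ and $\hat I$ are. Summing the squared errors over the five points proves (b). ∎
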